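\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\Large\bf On the exact renormalization of fourth derivative\\[2mm]
gravity in two dimensions}

\vspace{5mm}
Claude. Autonomous unpublished manuscript

\vspace{8mm}
{\bf Abstract}
\end{center}

\noindent
Fourth derivative gravity in two dimensions, coupled to any number of
dilatons and to conformal matter, is renormalized explicitly to all orders
of the loop expansion. The action is the most general parity even one with a
nondegenerate fourth derivative kinetic matrix. We obtain the bare action
and all the beta functions in closed form. The second derivative couplings
run at one loop only, while the potential receives one further contribution,
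at two loops, which we calculate. The renormalization group equations are
solved exactly and their fixed points are constructed. We also give a model
which is finite at one loop, but whose cosmological constant runs at two
loops in every local scheme.

\sect{1. Introduction.}
Higher derivatives make four dimensional gravity renormalizable
\cite{Stelle} or even superrenormalizable \cite{ALS}. In the second case
only finitely many loop orders diverge, and one may hope to know the
renormalization group exactly. The calculations of \cite{MRS} achieve this
for those beta functions which are saturated at one loop. Two dimensional
gravity with four derivatives is a simpler theory of the same kind. When
dilatons are included it has infinitely many couplings, and it is related to
the sigma model description of massive string modes \cite{BFLP}.

The purely metric $R^2$ model was reduced to a second order theory by Yoneya
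\cite{Yoneya}, and Kawai and Nakayama \cite{KN} renormalized it by free
field methods. The general model with one dilaton was introduced by
Elizalde, Naftulin and Odintsov \cite{ENO}, who found its one-loop
divergences up to surface terms. Shapiro \cite{Sh} used two auxiliary
scalars to rewrite this model as an ordinary sigma model, and concluded that
at any loop order the counterterms have at most two derivatives. Naftulin
and Odintsov \cite{NO} then observed that the general action requires a
third auxiliary field, which has no ordinary propagator. They also treated a
degenerate model at one loop.

These works leave the higher loop counterterms of the dilaton models
undetermined, and we do not know of a later calculation. The free field
method is not available once the target space is curved or an independent
$(\nabla\vp)^4$ term is present. Moreover, beyond one loop the conformal
anomaly enters the divergences, so that a calculation in the flat space
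sigma model is not enough.

In this letter we determine all the counterterms, for an arbitrary number
$n$ of dilatons. The main result is the bare action (\ref{bare}) together
with the exact renormalization group equations (\ref{RG}), (\ref{w}). It
contains the result of \cite{KN} as the case $n=0$, and that of \cite{ENO}
as the one-loop part of the case $n=1$. The one-loop part for $n>1$, the
two-loop part for all $n\geq1$, and the resulting exact flow and fixed points
are, to our knowledge, new. No auxiliary fields are used, so the limitation
noticed in \cite{NO} does not arise.

Section 2 uses the metric model to introduce the regularization. In section
3 we renormalize a general fourth derivative sigma model, and in section 4
we apply the result to metric-dilaton gravity. Section 5 deals with the flow
and its fixed points.

\sect{2. Metric model and the regularization.}
We use Euclidean signature and the weight $e^{-S}$. The space has no
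boundary, and $R>0$ on the sphere. Throughout,
\begin{equation}
d=2-\ep,\qquad \ell=\frac{\mu^{-\ep}}{2\pi\ep},\qquad J=\frac{R}{2(d-1)},
\end{equation}
and a dot over a coupling means $2\pi\mu\,d/d\mu$. The simplest model is
\begin{equation}
S=\int d^dx\sqrt g\,\Big\{\frac{1}{2k}J^2+fJ+U\Big\}      \label{metric}
\end{equation}
with constant $k,f,U$, coupled to conformal matter of central charge $N$.
In this notation Eq.~(35) of \cite{KN} states that the partition function at
area $A$ and Euler number $\chi$ is
$$
A^{-1+(N-12)\chi/12}\;A^{NkA/96\pi^2}\;e^{-UA}
$$
times a function of $kA$. Since $\int\sqrt g\,J=2\pi\chi$, the logarithms of
$A$ are those of couplings taken at $\mu=A^{-1/2}$ and running as
\begin{equation}
\dot f=\frac{N-12}{6},\qquad \dot U=\frac{Nk}{24\pi}.      \label{KN}
\end{equation}
An $L$-loop term is homogeneous of degree $1-L$ in the coefficients of the
action, so the second equation is a two-loop effect. We shall use (\ref{KN})
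only as a check.

We quantize in the conformal gauge $g_{\mu\nu}=e^{2\sigma}\hat g_{\mu\nu}$.
Matter and ghosts give a factor which depends on $\hat g$ alone and has the
anomaly of $N-26$ scalars \cite{Pol}. The theory is defined by requiring
invariance under the diffeomorphisms of $\hat g$ and under \cite{DDK}
\begin{equation}
\hat g_{\mu\nu}\to e^{2\omega(x)}\hat g_{\mu\nu},\qquad
\sigma\to\sigma-\omega(x).                                 \label{split}
\end{equation}
To keep both symmetries we continue the action to $d$ dimensions as a
functional of $g$, and retain $\sigma$ as the only quantum part of the
metric. Matter and ghosts are represented by the $(N-26)$-th power of the
partition function of a conformally coupled scalar.

In dimensional regularization $\delta(0)=0$ and local Jacobians equal one.
Since (\ref{split}) merely shifts the quantum field, the regularized
effective action is a covariant functional of $g$. By induction in the loop
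order the counterterms can be taken covariant as well. Indeed, at each order
the pole part is local and can be read off at $\sigma=0$, $\hat g=g$.
Subtracting it as a $d$-dimensional integral built from $g$ preserves both
symmetries. Additional scalar fields do not affect this argument.

No Liouville term has to be added by hand. We have
\begin{equation}
J=e^{-2\sigma}\Big[\hat J-\hat\Box\sigma+\frac\ep2(\pa\sigma)^2\Big],
\qquad
\Box\vp=e^{-2\sigma}\big[\hat\Box\vp-\ep\,\pa\sigma\cdot\pa\vp\big],
                                                           \label{weyl}
\end{equation}
so for flat $\hat g$ the counterterm $\ell\int\sqrt g\,J$ tends to the
finite expression $-\frac1{4\pi}\int(\pa\sigma)^2$. This way of generating
the anomaly is known from gravity near two and four dimensions \cite{KKN}.
The finite term contributes to the divergences of the next order, and for
this reason we must keep track of the $\ep$ dependence of the couplings.

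\sect{3. Sigma model with fourth derivatives.}
Consider scalars $X^A$, $A=0,\dots,n$, on the background $\hat g$, with
\begin{equation}
\begin{split}
S=\int d^dx\sqrt{\hat g}\,\Big\{&\frac12H_{AB}\tau^A\tau^B
+\frac14C_{ABCD}(\pa X^A\!\cdot\pa X^B)(\pa X^C\!\cdot\pa X^D)\\
&+\frac12G_{AB}\,\pa X^A\!\cdot\pa X^B+V\Big\},
\end{split}                                                \label{sigma}
\end{equation}
$$
\tau^A=\hat\Box X^A+\Gamma^A_{BC}\,\pa X^B\!\cdot\pa X^C+W^A .
$$
Models of this type were studied in four dimensions in \cite{BK}. All the
coefficients are functions of $X$, and $W$, $V$ may also depend on $x$. The
tensor $C$ is symmetric in each pair of indices and under the exchange of
the pairs. The matrix $H$ has an inverse $K^{AB}$. The symmetric connection
$\Gamma$ is independent of $H$. Its covariant derivative is $\nabla_A$, and
$$
\Ric_{AB}={\cal R}^E{}_{AEB}=\pa_E\Gamma^E_{AB}-\pa_B\Gamma^E_{EA}
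+\Gamma^E_{EF}\Gamma^F_{AB}-\Gamma^E_{BF}\Gamma^F_{EA}.
$$
We allow $H,\Gamma,C$ to depend regularly on $\ep$, and write
$K\!\cdot G=K^{AB}G_{AB}$.

\medskip
i) {\it Power counting.} Expand around a constant field and a flat metric,
so that the propagator behaves as $K/p^4$. Assign weight 1 to a derivative
of an external field, weight 2 to $G$ and $W$, and weight 4 to $V$. A
one-particle irreducible graph with $n_p$ propagators, $n_v$ vertices,
$L=n_p-n_v+1$ loops and total weight $\nu$ has the degree of divergence
\begin{equation}
2L-4n_p+4n_v-\nu=4-2L-\nu .                                \label{power}
\end{equation}
We use the standard theorem \cite{Collins} that, after the subtraction of
subdivergences, the poles of a graph are polynomial in external momenta and
masses, of degree equal to its degree of divergence. Therefore the one-loop
counterterm has weight 2. The two-loop counterterm has weight 0, so it is a
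potential built from $H,\Gamma,C$ alone. No new counterterm appears for
$L\geq3$, and $H,\Gamma,C$ and the fields are not renormalized.

A change of target coordinates has unit Jacobian and replaces $X$ by a
composite operator without derivatives. An insertion of such an operator
lowers (\ref{power}) by 4 and requires no counterterm. Hence the conditions
of finiteness may be derived in any coordinates.

\medskip
ii) {\it One loop.} We expand along the geodesics of $\Gamma$, with tangent
vector $\xi$ \cite{AFM}. The second variation differs from that of the
linear expansion by a term $(\delta S/\delta X^A)\Gamma^A_{BC}\xi^B\xi^C$,
which has weight 4 and is irrelevant. Let $D_\mu$ be the pulled back
covariant derivative. The first covariant variation of $\tau^A$ is
$$
({\cal F}\xi)^A=D^2\xi^A+\big({\cal R}^A{}_{CBD}\,\pa X^C\!\cdot\pa X^D
+\nabla_BW^A\big)\xi^B .
$$
Every term in its second covariant variation contains $\pa X$, a higher
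derivative of $X$, or $W$. In the action it is multiplied by $\tau$, and so
has weight at least 3. Omitting all terms of such weight, we find the
quadratic Lagrangian
\begin{equation}
\begin{split}
&\frac12H_{AB}({\cal F}\xi)^A({\cal F}\xi)^B
+\nabla_CH_{AB}\,\tau^A\xi^CD^2\xi^B+\frac12G_{AB}D\xi^A\!\cdot D\xi^B\\
&\quad+\frac12C_{ABCD}(\pa X^A\!\cdot\pa X^B)(D\xi^C\!\cdot D\xi^D)
+C_{ABCD}(\pa X^A\!\cdot D\xi^B)(\pa X^C\!\cdot D\xi^D).
\end{split}
\end{equation}
The first term gives ${\rm Tr}\ln(-{\cal F})$, because the determinant of
$H$ is local. For any connection and any matrix $E$ the pole of
${\rm Tr}\ln(-D^2-E)$ is $-\ell\int\sqrt{\hat g}\;{\rm tr}(E+\hat R/6)$
\cite{Vas}. The other terms already have weight 2. They contribute in first
order only, through the poles
$$
\langle\xi^AD^2\xi^B\rangle=-\ell K^{AB},\qquad
\langle D_\mu\xi^AD_\nu\xi^B\rangle=\frac\ell d\,\hat g_{\mu\nu}K^{AB}.
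$$
Introducing
\begin{equation}
v_A=H_{AB}\nabla_CK^{BC}=-K^{BC}\nabla_CH_{AB},\qquad
M_{AB}=\Big(C_{ABCD}+\frac2dC_{ACBD}\Big)K^{CD},
\end{equation}
we obtain
\begin{equation}
\begin{split}
\Gamma^{(1)}_{div}=\ell\int d^dx\sqrt{\hat g}\,\Big\{&
\Big(\frac12M_{AB}-\Ric_{AB}\Big)\pa X^A\!\cdot\pa X^B+v_A\tau^A\\
&+\frac12K\!\cdot G-\nabla_AW^A-\frac{n+1}6\hat R\Big\}.
\end{split}                                                \label{one}
\end{equation}
For flat $\hat g$ and $W=0$, an integration by parts turns the integrand
into $\frac12b_{AB}\,\pa X^A\!\cdot\pa X^B+\frac12K\!\cdot G$, where
\begin{equation}
b_{AB}=-2\Ric_{(AB)}-2\nabla_{(A}v_{B)}+M_{AB}.            \label{b}
\end{equation}
We keep the full $\ep$ dependence of $b$.

\medskip
iii) {\it Two loops.} By (\ref{power}) it is enough to take flat $\hat g$, a
constant background and $G=W=0$. We choose coordinates $\xi^A$ in which the
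background is $\xi=0$ and $\Gamma(0)=0$. The two-loop counterterm does not
depend on $V$, so we may use $V=\frac12m^4H_{AB}(0)\xi^A\xi^B$ as an
infrared regulator. The propagator is $K^{AB}P(x)$, with
$$
P(x)=\int\frac{d^dp}{(2\pi)^d}\frac{e^{ipx}}{p^4+m^4},\qquad
Q=-\pa^2P,\qquad \pa^4P=\delta(x)-m^4P .
$$
At $d=2$ the function $P$ is bounded and $Q$ has only a logarithmic
singularity. The only divergent integral we shall meet is $I=Q(0)$, and
$I-\ell$ is regular at $\ep=0$. The vertices are
\begin{align*}
{\cal L}_3={}&\tfrac12H_{AB,C}\,\xi^C\pa^2\xi^A\pa^2\xi^B,\\
{\cal L}_4={}&\tfrac14H_{AB,CD}\,\xi^C\xi^D\pa^2\xi^A\pa^2\xi^B
+H_{AB}\Gamma^B_{CD,E}\,\pa^2\xi^A\,\xi^E\,\pa\xi^C\!\cdot\pa\xi^D\\
&+\tfrac14C_{ABCD}(\pa\xi^A\!\cdot\pa\xi^B)(\pa\xi^C\!\cdot\pa\xi^D).
\end{align*}
Denote
$$
T_1=K^{AC}K^{BD}H_{AB,CD},\qquad
T_2=K^{AD}K^{BF}K^{CE}H_{AB,C}H_{DE,F}.
$$
The three terms of ${\cal L}_4$ give, in this order,
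$$
\langle{\cal L}_4\rangle=\Big(\frac12T_1-K^{AB}\Gamma^E_{AB,E}
+\frac14K\!\cdot M\Big)I^2+\mbox{finite}.
$$
The irreducible graph with two cubic vertices has two types of contraction.
If the two undifferentiated fields are joined, it is proportional to
$\int P(\delta-m^4P)^2$, which is finite since $\delta(0)=0$. The remaining
four contractions give
$$
-\frac12T_2\int Q^2(\delta-m^4P)=-\frac12T_2I^2+\mbox{finite}.
$$
On the other hand, at $\xi=0$ we have
\begin{align*}
K^{AB}\Ric_{AB}&=K^{AB}(\Gamma^E_{AB,E}-\Gamma^E_{EA,B}),\\
K^{AB}\nabla_Av_B&=T_2-T_1+K^{AB}(\Gamma^E_{AB,E}+\Gamma^E_{EA,B}).
\end{align*}
Comparison with (\ref{b}) shows that the two graphs add up to
$\frac14K\!\cdot b\,I^2$ plus finite terms. The one-loop counterterm
$\delta G=-\ell b$ contributes $-\frac12K\!\cdot b\,\ell I$. The total is
$$
\frac14K\!\cdot b\,\big[(I-\ell)^2-\ell^2\big]+\mbox{finite}.
$$
The poles depending on $\ln m$ have cancelled, as they must, and the
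two-loop counterterm is $+\frac14\ell^2K\!\cdot b$.

Denoting bare quantities by a bar, we have found $\bar G=G-\ell b$ and
$\bar V=V-\frac12\ell K\!\cdot G+\frac14\ell^2K\!\cdot b$. Equivalently, the
flat model with $W=0$ is finite to all orders if and only if
\begin{equation}
\bar G+\ell b\qquad\mbox{and}\qquad
\bar V+\frac12\ell\,K\!\cdot\bar G+\frac14\ell^2K\!\cdot b \label{crit}
\end{equation}
are regular at $\ep=0$.

\sect{4. Metric-dilaton model.}
Let $\vp^a$, $a=1,\dots,n$, be the dilatons and put $A=(0,a)$. Consider
\begin{equation}
\begin{split}
S=\int d^dx\sqrt g\,\Big\{&\frac12h_{AB}\Theta^A\Theta^B
+\frac14c_{abcd}(\nabla\vp^a\!\cdot\nabla\vp^b)(\nabla\vp^c\!\cdot\nabla\vp^d)\\
&+fJ+\frac12Z_{ab}\nabla\vp^a\!\cdot\nabla\vp^b+U\Big\},
\end{split}                                                \label{action}
\end{equation}
$$
\Theta^0=-J+\gamma^0_{bc}\nabla\vp^b\!\cdot\nabla\vp^c,\qquad
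\Theta^a=\Box\vp^a+\gamma^a_{bc}\nabla\vp^b\!\cdot\nabla\vp^c .
$$
Here $h,\gamma,c,f,Z,U$ are arbitrary smooth functions of $\vp$, and we
assume that $h_{AB}$ has an inverse $k^{AB}$. Conformal matter of central
charge $N$ is included as in section 2.

At $d=2$ this is the general parity even action with at most four
derivatives and a nondegenerate leading kinetic matrix. To see this,
integrate by parts to remove third and fourth derivatives of $\vp$ and
derivatives of $R$. Using $R_{\mu\nu}=\frac12Rg_{\mu\nu}$, trade
$\nabla_\mu\nabla_\nu\vp^a\nabla^\mu\nabla^\nu\vp^b$ for
$\Box\vp^a\Box\vp^b$. With $Y^{ab}=\nabla\vp^a\!\cdot\nabla\vp^b$, the
remaining uncontracted second derivatives are removed by the identity
$$
2\nabla^\mu\nabla^\nu\vp^a\,\nabla_\mu\vp^b\nabla_\nu\vp^c
=\nabla\vp^c\!\cdot\nabla Y^{ab}+\nabla\vp^b\!\cdot\nabla Y^{ac}
-\nabla\vp^a\!\cdot\nabla Y^{bc}
$$
and one more integration by parts. The fourth derivative part is now a
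quadratic form in $R$, $\Box\vp^a$ and $Y^{ab}$, and completing the square
gives (\ref{action}). For $n=1$ the sum of two squares used in \cite{Sh}
corresponds to $c=0$.

By (\ref{weyl}), the action (\ref{action}) takes the form (\ref{sigma}) with
$X^A=(\sigma,\vp^a)$ and
\begin{equation}
\begin{gathered}
H=e^{-(2+\ep)\sigma}h,\quad C=e^{-(2+\ep)\sigma}c,\quad
\Gamma^A_{bc}=\gamma^A_{bc},\quad \Gamma^A_{0B}=-\frac\ep2\delta^A_B,\quad
W^A=-\hat J\delta^A_0,\\
G=G[f,Z]\equiv e^{-\ep\sigma}
\begin{pmatrix}-\ep f&\pa_bf\\ \pa_af&Z_{ab}\end{pmatrix},\qquad
V=e^{(2-\ep)\sigma}U+e^{-\ep\sigma}f\hat J .
\end{gathered}                                             \label{dict}
\end{equation}
Components of $C$ with an index 0 vanish. Let $r_{ab}$ be the Ricci tensor
of the connection $\gamma^a_{bc}$ on the space of dilatons, and define
\begin{equation}
y^A=\pa_bk^{Ab}+\gamma^A_{bc}k^{bc}+\gamma^b_{bc}k^{Ac},\qquad
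u_A=2\delta^0_A+h_{AB}y^B,\qquad \rho=\gamma^0_{ab}k^{ab}.  \label{yu}
\end{equation}
Substitution of (\ref{dict}) gives, exactly in $\ep$,
\begin{equation}
\begin{gathered}
\Ric_{0A}=\Ric_{A0}=0,\qquad
\Ric_{ab}=r_{ab}-\frac\ep2(n-1)\gamma^0_{ab},\\
v_A=u_A-\frac\ep2\big[(n+1)\delta^0_A-k^{00}h_{0A}\big].
\end{gathered}                                             \label{ricv}
\end{equation}
In particular, $b_{AB}$ does not depend on $\sigma$.

\medskip
i) {\it One loop.} We evaluate (\ref{one}) at $\sigma=0$, $\hat g=g$, where
$\nabla_AW^A=O(\ep)$, and add the matter and ghost contribution
$-\frac{N-26}{12}\,\ell\int\sqrt g\,R$. After integrating $u_a\Box\vp^a$ by
parts, the pole is
$$
\Gamma^{(1)}_{div}=\ell\int d^dx\sqrt g\,\Big\{f^{(1)}J
+\frac12Z^{(1)}_{ab}\nabla\vp^a\!\cdot\nabla\vp^b+U^{(1)}[f,Z]\Big\},
$$
where
\begin{equation}
\begin{aligned}
f^{(1)}&=-u_0-\frac{N+2n-24}{6},\\
Z^{(1)}_{ab}&=-2r_{(ab)}-2\pa_{(a}u_{b)}+2\gamma^E_{ab}u_E
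+(c_{abcd}+c_{acbd})k^{cd},\\
U^{(1)}[f,Z]&=k^{0a}\pa_af+\frac12k^{ab}Z_{ab}.
\end{aligned}                                              \label{oneg}
\end{equation}
At $\ep=0$ we have $b=G[f^{(1)},Z^{(1)}]$, in agreement with covariance. The
two sides differ at order $\ep$, and this difference produces the two-loop
beta function.

\medskip
ii) {\it The terms of order $\ep$.} Only the trace $k\cdot b$ is needed.
From (\ref{dict}),
$$
k^{AB}\nabla_Av_B={\cal D}v+\frac\ep2\big(2k^{0A}v_A-k^{00}v_0\big),\qquad
{\cal D}v\equiv k^{Ab}\pa_bv_A-k^{ab}\gamma^E_{ab}v_E .
$$
The definitions (\ref{yu}) and the relation $k^{Ab}h_{0A}=0$ imply
$$
{\cal D}(\delta^0_A)=-\rho,\qquad
{\cal D}(k^{00}h_{0A})=-k^{00}(u_0-2),\qquad k^{0A}u_A=2k^{00}+y^0 .
$$
Together with (\ref{ricv}), this gives the coefficients of $\ep$ in the
three parts of $k\cdot b$:
\begin{align*}
-2k^{AB}\Ric_{AB}:&\qquad (n-1)\rho,\\
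-2k^{AB}\nabla_Av_B:&\qquad -(n+1)\rho-2y^0+2k^{00}(u_0-3),\\
k\cdot M:&\qquad \tfrac12c_{acbd}k^{ab}k^{cd}.
\end{align*}
Thus
\begin{equation}
\begin{gathered}
k\cdot b=2U^{(1)}[f^{(1)},Z^{(1)}]+\ep\kappa+O(\ep^2),\\
\kappa=2k^{00}(u_0-3)-2y^0-2\rho+\frac12c_{acbd}k^{ab}k^{cd}.
\end{gathered}                                             \label{kappa}
\end{equation}
For any $f$ and $Z$ we also have
\begin{equation}
k\cdot G[f,Z]\big|_{\sigma=0}=2U^{(1)}[f,Z]-\ep k^{00}f .  \label{kG}
\end{equation}

\medskip
iii) {\it All loops.} We claim that the action (\ref{action}), with
$h,\gamma,c$ unchanged and with $f,Z,U$ replaced by
\begin{equation}
\begin{gathered}
\bar f=f-\ell f^{(1)},\qquad \bar Z=Z-\ell Z^{(1)},\\
\bar U=U-\ell\Big(U^{(1)}[\bar f,\bar Z]-\frac\ep2k^{00}\bar f\Big)
-\frac14\ell^2\,k\cdot b,
\end{gathered}                                             \label{bare}
\end{equation}
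defines a theory which is ultraviolet finite to all orders.

The one-loop poles cancel on any background by (\ref{oneg}). By
(\ref{power}), the only other overall divergence occurs at two loops and
does not involve the curvature of $\hat g$. It therefore suffices to check
(\ref{crit}) on flat $\hat g$. Put $z=e^{-\ep\sigma}$,
$\bar G=G[\bar f,\bar Z]$ and
$$
{\cal G}=(\bar G+\ell b)\big|_{\sigma=0}
=\Big(G[f,Z]+\ell\,\big(b-G[f^{(1)},Z^{(1)}]\big)\Big)\Big|_{\sigma=0}.
$$
This matrix is regular at $\ep=0$. The two expressions (\ref{crit}) become
$$
z\,{\cal G}+\ell(1-z)\,b,\qquad
e^{(2+\ep)\sigma}\Big[z^2U+\frac12\ell\,z(1-z)\,k\cdot{\cal G}
+\frac14\ell^2(1-z)^2\,k\cdot b\Big].
$$
Both are regular, since $\ell(1-z)\to\sigma/2\pi$. This proves the claim.

Now differentiate (\ref{bare}) with respect to $\mu$ at fixed bare
couplings. Since $\dot\ell=-\mu^{-\ep}$, the last equation gives
$\dot U=-\frac12\mu^{-\ep}k\cdot{\cal G}$. By (\ref{kappa}) and (\ref{kG}),
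$$
\lim_{\ep\to0}k\cdot{\cal G}
=2U^{(1)}[f,Z]+\frac1{2\pi}\big(\kappa+k^{00}f^{(1)}\big).
$$
We arrive at the exact renormalization group equations
\begin{equation}
\boxed{\;\dot h=\dot\gamma=\dot c=0,\qquad \dot f=-f^{(1)},\qquad
\dot Z=-Z^{(1)},\qquad \dot U=-U^{(1)}[f,Z]+w\;}           \label{RG}
\end{equation}
in which the two-loop term is
\begin{equation}
\boxed{\;w=\frac1{4\pi}\Big[k^{00}\Big(\frac{N+2n}{6}+2-u_0\Big)
+2y^0+2\rho-\frac12c_{acbd}k^{ab}k^{cd}\Big].\;}           \label{w}
\end{equation}

\medskip
iv) {\it Comparison with known results.} For $n=0$ we have $u_0=2$, and
(\ref{RG}), (\ref{w}) reproduce both equations (\ref{KN}), which were
obtained by a different method. The combination $N-12$ was also found at one
loop in \cite{NO}, and (\ref{RG}) confirms the expectation expressed there
that it is not corrected. The value $N-24$ reported in \cite{Sh} is what
remains if the term $u_0$ is left out. Next, a dilaton which enters only
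through $(\Box\vp)^2$ has the determinant of two ordinary scalars.
Accordingly, the explicit dependence on $N$ and $n$ in (\ref{oneg}) and
(\ref{w}) is through $N+2n$.

For $n=1$ let us use the notation of \cite{Sh}, in which the Lagrangian is
\begin{equation}
\begin{split}
&a_1R^2+a_2R\Box\vp+a_3R(\nabla\vp)^2+a_4(\Box\vp)^2
+a_5\Box\vp(\nabla\vp)^2\\
&\qquad+a_6(\nabla\vp)^4+a_7R+a_8(\nabla\vp)^2+a_9 .
\end{split}
\end{equation}
With $\Delta=4a_1a_4-a_2^2\neq0$, the relation to (\ref{action}) at $d=2$ is
$$
k^{00}=\frac{a_4}{2\Delta},\quad k^{01}=\frac{a_2}{2\Delta},\quad
k^{11}=\frac{2a_1}{\Delta},\quad
\gamma^0=\frac{a_2a_5-2a_3a_4}{2\Delta},\quad
\gamma^1=\frac{2a_1a_5-a_2a_3}{\Delta},
$$
$$
c=4a_6+4a_3\gamma^0-2a_5\gamma^1,\qquad f=2a_7,\qquad Z=2a_8,\qquad U=a_9 .
$$
Denoting $d/d\vp$ by a prime, we find the exact equations
\begin{equation}
\begin{aligned}
\dot a_7={}&\frac{N-10}{12}+\frac{2(a_1a_2'-a_2a_1'-a_1a_3)}{\Delta},\\
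\dot a_8={}&\Big(\frac{a_2a_2'-4a_1a_4'+2a_1a_5}{\Delta}\Big)'
-\frac{8a_1a_6+a_2a_5-2a_3a_4-a_3^2+a_2a_3'-2a_1a_5'}{\Delta},\\
\dot a_9={}&-\frac{a_2a_7'+2a_1a_8}{\Delta}
+\frac1{4\pi}\Big[\frac{(N+2)a_4}{12\Delta}+\Big(\frac{a_2}{\Delta}\Big)'\\
&+\frac{2a_4(a_2a_1'-a_1a_2')+6a_1(a_2a_5-a_3a_4)-a_2^2a_3-2a_1^2c}
{\Delta^2}\Big].
\end{aligned}                                              \label{n1}
\end{equation}
The action in Eq.~(3) of \cite{ENO} is written in a different basis.
Integration by parts relates its coefficients $Z_i$, $C_i$ to ours by
$$
a_1=Z_6,\quad a_2=Z_5,\quad a_3=Z_4-\tfrac12Z_3,\quad a_4=Z_3,\quad
a_5=\tfrac12(3Z_3'-Z_2),
$$
$$
a_6=Z_1+\tfrac12(Z_3''-Z_2'),\quad a_7=C_2,\quad a_8=C_1 .
$$
After this substitution $2U^{(1)}$, $-u_0$ and $Z^{(1)}$ coincide with the
coefficients $A_1$, $A_2$ and $A_3$ in Eq.~(19) of that paper. The remaining
constant in $f^{(1)}$ multiplies a surface term, and such terms were dropped
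there.

\sect{5. Renormalization group flow and fixed points.}
The functions $f^{(1)}$, $Z^{(1)}$ and $w$ depend only on couplings which do
not run. With $s=\frac1{2\pi}\ln(\mu/\mu_0)$, the general solution of
(\ref{RG}) is therefore
\begin{equation}
\begin{gathered}
f(s)=f-sf^{(1)},\qquad Z(s)=Z-sZ^{(1)},\\
U(s)=U+s\big(w-U^{(1)}[f,Z]\big)+\frac{s^2}2\,U^{(1)}[f^{(1)},Z^{(1)}].
\end{gathered}                                             \label{flow}
\end{equation}
It exists for all $s$, so no model of this class has a Landau pole. The
squared logarithm has no counterpart in the metric model.

Let us see how much of (\ref{flow}) depends on the scheme. Call a change of
scheme local if it is covariant, is built from the couplings and finitely
many of their derivatives, and is polynomial in $f,Z,U$. Dimensional
analysis and loop counting leave only
$$
f\to f+\delta f,\qquad Z\to Z+\delta Z,\qquad U\to U+\lambda[f,Z]+\delta U .
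$$
Here $\lambda$ is linear, and its coefficients, as well as $\delta f$,
$\delta Z$ and $\delta U$, are built from $h,\gamma,c$. The one-loop
functions and the coefficient of $s^2$ do not change, while
\begin{equation}
w\to w+U^{(1)}[\delta f,\delta Z]-\lambda[f^{(1)},Z^{(1)}]. \label{scheme}
\end{equation}
For $n=0$ this freedom is fixed by requiring that the topological term have
no effect on local quantities. The condition holds in \cite{KN}, and it
holds for (\ref{bare}) because a constant shift of $f$ changes ${\cal G}$
only at order $\ep$. When the block $k^{ab}$ is nonzero, $w$ can be absorbed
into $\delta Z$. Equation (\ref{w}) then gives the shift of $Z$ which makes
the flow one-loop exact.

Such a shift is not always possible. Take $N=10$ and the Lagrangian
\begin{equation}
a_2R\Box\vp+a_4(\Box\vp)^2+\Lambda
\end{equation}
with constant coefficients, $a_2a_4\neq0$. All one-loop divergences vanish,
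including the topological one, but (\ref{n1}) gives
\begin{equation}
\mu\frac{d\Lambda}{d\mu}=-\frac{a_4}{8\pi^2a_2^2}.
\end{equation}
In this model $k^{11}=0$, any local $\delta f$ is a constant, and
$f^{(1)}=Z^{(1)}=0$. By (\ref{scheme}), the running is the same in every
local scheme. Hence one-loop finiteness does not imply finiteness.

Finally, we look for fixed points, that is, for models in which all the beta
functions (\ref{RG}) vanish. Let $n\geq1$ and $h_{00}\neq0$. Since
$\det(k^{ab})=h_{00}/\det h$, the block $k^{ab}$ has an inverse $\eta_{ab}$.
Choose $h$, $\gamma^a_{bc}$, $f$ and $U$ arbitrarily. The three conditions
are then linear algebraic equations, which can be solved in turn.

First, $u_0$ equals $h_{00}\rho$ plus terms without $\gamma^0$, so
$f^{(1)}=0$ fixes the trace $\rho$ of $\gamma^0_{ab}$. Second, $Z^{(1)}=0$
fixes $(c_{abcd}+c_{acbd})k^{cd}$. This equation always has a solution: for
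$c_{abcd}=q_{ab}\eta_{cd}+\eta_{ab}q_{cd}$ the contraction equals
$(n+2)q_{ab}+\eta_{ab}k^{cd}q_{cd}$, which is an invertible function of the
symmetric tensor $q$. Third, $\dot U=0$ fixes the trace of $Z$,
\begin{equation}
k^{ab}Z_{ab}=2w-2k^{0a}\pa_af .
\end{equation}
This describes all the fixed points with $h_{00}\neq0$.

For $n=1$ the condition $h_{00}\neq0$ means $a_1\neq0$. Then $\gamma^0$, $c$
and $Z$ are determined uniquely, and the fixed points depend on six
arbitrary functions. If instead $a_1\equiv0$, the equations (\ref{n1}) show
that fixed points exist exactly when $N=10$, with $a_5$ and $a_7'$
determined by the other functions.

As an example, take positive constants $a_1,a_4$, put $a_2=a_5=0$, and
denote $x=(N-10)/6$. Then
\begin{equation}
a_3=xa_4,\qquad a_6=\frac{x(x+2)a_4^2}{8a_1},\qquad
a_8=\frac{(x^2-6x+4)a_4}{32\pi a_1}
\end{equation}
is an exact fixed point for arbitrary $a_7(\vp)$ and $a_9(\vp)$. The
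one-loop equations would give $a_8=0$. Here $c=x(2-x)a_4^2/2a_1$, so the
fourth derivative part of the action is a sum of squares for
$10\leq N\leq22$.

\sect{Conclusion.}
The statement of \cite{Sh} that the counterterms have at most two
derivatives has been replaced by their explicit values. These hold to all
loop orders, for any number of dilatons, and include the quartic coupling
which the reduction with two auxiliary fields omits. The renormalization
stops at two loops, the couplings are polynomials in $\ln\mu$ of degree at
most two, and the generic fixed points follow from linear algebra.

The results are perturbative, refer to the conformal gauge quantization of
section 2, and say nothing about unitarity. We have not included parity odd
couplings, which exist for $n\geq2$. The assumption $\det h\neq0$ is
essential for the method: without it (\ref{power}) fails, and in the
degenerate model of \cite{NO} an $R^2$ divergence appears off shell already
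at one loop.

\end{document}
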